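\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
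\newcommand{\fO}{\mathfrak{O}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\title{Gross--Zagier formulas for Picard curves and cyclic trigonal curves of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For curves of genus two with complex multiplication there are exact formulas for the primes of bad reduction and their multiplicities. We prove formulas of this kind for the curves $y^3=f(x)$ with $f$ of degree four or six, which have genus three and four. They hold at every prime other than $3$, for the maximal order of any CM field containing a primitive cube root of unity. We also determine, away from $2$ and $3$, the denominators of the class polynomials of Picard curves.
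\end{abstract}

\maketitle

\section{Introduction}

A curve whose Jacobian has complex multiplication can have bad stable reduction, although the Jacobian cannot. A basic problem is to find the primes where this happens, with their multiplicities, in terms of the CM field. The model for an answer is the factorization of singular moduli by Gross and Zagier \cite{GZ85}. In genus two, the primes were bounded by Goren and Lauter \cite{GL07}, a formula was conjectured by Bruinier and Yang \cite{BY06}, and a general formula was proved by Lauter and Viray \cite{LV15}. In genus three there are upper bounds for the primes and algorithms producing candidates \cite{BCL15,KLL20,IKL24}. For Picard curves, whose construction by the CM method goes back to Koike and Weng \cite{KW05}, the primes in the denominators of class polynomials were bounded by K{\i}l{\i}\c{c}er, Lorenzo Garc\'ia, and Streng \cite{KLS20}. To our knowledge, no exact formula was known for these curves. Here we prove one, together with its analogue in genus four. Our method does not apply to the prime $3$, where the covers have wild reduction.

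\subsection{Discriminants of curves with complex multiplication}

Let $\omega=e^{2\pi i/3}$ and $g\in\{3,4\}$. We study smooth projective curves of genus $g$ of the form
\begin{equation}\label{eq:curve}
C\colon\quad y^3=\prod_{i=1}^{2g-2}(x-x_i),
\end{equation}
together with the automorphism $\gamma(x,y)=(x,\omega y)$. For $g=3$ these are the \emph{Picard curves}. Put $\Delta=\prod_{i<j}(x_i-x_j)^2$, and for $g=3$ put
\[
\beta=(x_1+x_2-x_3-x_4)(x_1+x_3-x_2-x_4)(x_1+x_4-x_2-x_3).
\]

Let $F$ be a totally real field of degree $g$ and discriminant $d_F$. Let $K=F(\omega)$, and let $w$ be the number of roots of unity in $K$. Denote by $\CM(K)$ the finite set of isomorphism classes of triples $(C,\gamma,\iota)$ over $\overline{\Q}$, where $\iota\colon\cO_K\to\End(J(C))$ sends $\omega$ to $\gamma_*$ and complex conjugation to the Rosati involution.

Fix a prime $p\neq3$ and a valuation $v$ of $\overline{\Q}$ with $v(p)=1$. We call an equation \eqref{eq:curve} \emph{normalized} if the $x_i$ are $v$-integral and no three of them have the same reduction. Every $C\in\CM(K)$ has a normalized equation, and the valuations of $\Delta$ and $\beta$ do not depend on its choice (see \S\ref{sec:covers}). We write them as $v(\Delta(C))$ and $v(\beta(C))$. The curve has potentially good reduction at $v$ exactly when $v(\Delta(C))=0$.

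For a prime $\fp$ of $F$, let $e_\fp$ and $f_\fp$ be its ramification index and residue degree over $\Q$. Let $\mathfrak{d}_F$ be the different of $F$ and set
\[
\fc=\mathfrak{d}_F\prod_{\fq\mid3}\fq^{-\lfloor e_\fq/2\rfloor}.
\]
For a fractional ideal $\fb$ of $F$, let $\rho(\fb)$ be the number of integral ideals of $K$ with relative norm $\fb$. Define
\begin{equation}\label{eq:Im}
I_m(p)=\sum_{\substack{\alpha\in\fc^{-1},\ \alpha\gg0\\ \Tr_{F/\Q}\alpha=m}}\ \sum_{\substack{\fp\mid p\\ \text{inert in }K}}f_\fp\cdot\frac{1+\ord_\fp(\alpha\fc)}{2}\cdot\rho(\alpha\fc\fp^{-1}).
\end{equation}
This is a finite sum of nonnegative integers.

\begin{theorem}\label{thm:main}
For every totally real field $F$ of degree $g\in\{3,4\}$ and every prime $p\neq3$,
\[
\sum_{C\in\CM(K)}v(\Delta(C))=w\,I_1(p).
\]
If $g=3$, then also
\[
\sum_{C\in\CM(K)}v(\beta(C))=\frac{w}{6}\,I_2(p).
\]
\end{theorem}

Theorem~\ref{thm:individual} gives the individual terms of these sums. If $(\alpha,\fp)$ contributes to \eqref{eq:Im}, then $p\equiv2\bmod3$ and $\Nm\fp\leq\Nm(\alpha\fc)\leq(m/g)^gd_F$. So a prime $p\neq3$ of bad stable reduction is at most $d_F/27$ in genus three, and at most $d_F/256$ in genus four.

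The proof has two parts. The curves \eqref{eq:curve} are parametrized by open subsets of ball quotients \cite{DM86}. In Section~\ref{sec:divisors} we show that, in mixed characteristic and with multiplicities, $\Delta$ and $\beta^6$ cut out the first two special divisors of Kudla and Rapoport. In characteristic zero, the relation between discriminants and special divisors was pointed out for several other ball quotients in \cite{KR12}. For period maps of this type over the integers, see \cite{AP07,Ach20}. In Section~\ref{sec:cm} we intersect the special divisors with the CM points. These intersection numbers were computed by Howard \cite{How12} under restrictions on $d_F$, and both the shape of \eqref{eq:Im} and the plan of the count are his. We do the local calculation with Breuil windows in Section~\ref{sec:lifting}, which requires no assumption on $F$.

\subsection{Denominators of class polynomials}

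Write a Picard curve as $y^3=x^4+ax^2+bx+c$, so that $\beta=-8b$. Give $a,b,c$ the weights $2,3,4$. Absolute invariants are formed by dividing either by a power of $\Delta$ or, as in \cite{KLS20}, by a power of $b$. All curves in $\CM(K)$ have $b\neq0$, and we consider the class polynomials
\[
H_\Delta=\prod_{C\in\CM(K)}\frac{a^6T_1+b^4T_2+c^3T_3}{\Delta},\qquad
H_b=\prod_{C\in\CM(K)}\frac{a^6T_1+b^4T_2+c^3T_3}{b^4}.
\]

\begin{corollary}\label{cor:denominators}
Let $D=\prod_{p\geq5}p^{wI_1(p)}$ and $B=\prod_{p\geq5}p^{wI_2(p)/6}$. The polynomials $H_\Delta$ and $H_b$ have rational coefficients, and up to powers of $2$ and $3$ their least common denominators are $D$ and $B^4$. If $P\in\Z[a,b,c]$ is homogeneous of weight $3n$, then
\[
B^n\prod_{C\in\CM(K)}\bigl(T-P/b^n\bigr)\in\Z[1/6][T].
\]
\end{corollary}

The last statement applies to the invariants $a^3/b^2$, $ac/b^2$, and $c^3/b^4$.

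\section{Geometric interpretation of the special divisors}\label{sec:divisors}

We recall the degenerations of the curves \eqref{eq:curve} in \S\ref{sec:covers}, and state the local form of our formulas in \S\ref{sec:special}. It is proved in \S\ref{sec:normone} and \S\ref{sec:normtwo} by comparing divisors on a universal deformation space. Complex multiplication by $\cO_K$ plays no role in this section.

\subsection{Preliminaries on cyclic triple covers}\label{sec:covers}

Let $\cO=\Z[\omega]$. All schemes are over $\cO[1/3]$. The forms $x^i\,dx/y^2$ with $0\leq i\leq g-2$ and the form $dx/y$ are a basis of $H^0(C,\Omega^1)$. So $\gamma_*$ acts on $\Lie J(C)$ by $\omega$ with multiplicity $g-1$ and by $\bar\omega$ with multiplicity one. We say that the action of $\cO$ has \emph{signature} $(g-1,1)$. Let
\[
E\colon\quad y^3=x(x-1),
\]
with origin at infinity and with $\omega$ acting as $\gamma$. Its signature is $(1,0)$.

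The cover $C\to\mathbb{P}^1$ has $g+2$ branch points: the $x_i$, and also $\infty$ if $g=3$. The local monodromy at $\infty$ is then inverse to the one at the $x_i$.

\begin{lemma}\label{lem:reduction}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field. Let $C$ be a curve \eqref{eq:curve} over its fraction field such that $J(C)$ has potentially good reduction. After a finite extension of $R$, the curve has a normalized equation. If this equation has $s$ pairs of congruent roots, then the stable reduction of $C$ consists of a smooth curve $C_0$ of genus $g-s\geq1$ and $s$ disjoint copies of $E$, each meeting $C_0$ once. If $C_0$ has genus one, then its signature is $(0,1)$.
\end{lemma}

\begin{proof}
After extending $R$, the cover extends to an admissible cover of the stable model of $\mathbb{P}^1$ marked by the branch points \cite{HM82,ACV03}. Each node of the special fiber of this model cuts off two or three of the $x_i$ from the remaining marked points. If it cuts off three, then there are three nodes above it. The preimage of each side is connected, since it contains a totally ramified point. So the dual graph of the cover has a cycle, which contradicts the hypothesis on $J(C)$.

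Hence the special fiber is a central line with $s\leq g-1$ lines attached, each carrying two of the $x_i$. A suitable coordinate on the central line gives a normalized equation. The cover of each attached line is $E$. The cover $C_0$ of the central line has $g+2-s$ branch points, so its genus is $g-s$. If this genus is one, then $C_0$ is $y^3=x^2(x-1)^2$, whose regular form is $dx/y$.
\end{proof}

We call the copies of $E$ the \emph{tails}. Conversely, the stable marked model is obtained from any normalized equation by separating the congruent pairs. So two normalized equations differ by an automorphism of $\mathbb{P}^1_R$, which fixes $\infty$ if $g=3$. This does not change the valuations of $\Delta$ and $\beta$.

\subsection{Special homomorphisms}\label{sec:special}

\begin{definition}
Let $A$ be a principally polarized abelian scheme over a connected base, with an action of $\cO$ on which the Rosati involution is conjugation. A \emph{special homomorphism} is an $\cO$-linear homomorphism $\phi\colon E\to A$. If $\phi^\dagger\colon A\to E$ is its adjoint, then its \emph{norm} is $h(\phi)=\phi^\dagger\phi\in\Z_{\geq0}$.
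\end{definition}

Let $W=W(\Fp)$, and let $R$ be the ring of integers of a finite extension of $W[1/p]$, with uniformizer $\varpi$ and valuation $v(p)=1$. Bars denote special fibers. For $A$ over $R$ and $\phi\in\Hom_\cO(\bar E,\bar A)$, define
\[
\ell(\phi)=\sup\{v(\varpi^n):\phi\text{ lifts to }R/\varpi^n\}.
\]

\begin{theorem}\label{thm:local}
Let $C$ be a curve with a normalized equation \eqref{eq:curve} and a stable model over $R$, and let $A$ be the Jacobian of that model. Then
\[
v(\Delta)=\sum_{h(\phi)=1}\ell(\phi),\qquad\text{and for }g=3,\qquad 6\,v(\beta)=\sum_{h(\phi)=2}\ell(\phi),
\]
where $\phi$ runs over $\Hom_\cO(\bar E,\bar A)$.
\end{theorem}

We use the deformation theory of tame admissible covers \cite{HM82,ACV03} in the following form. The stable reduction $(\bar C,\gamma)$ has a universal deformation $\mathcal{C}$ over
\[
\cR=W[[t_1,\ldots,t_{g-1}]],
\]
where $t_j$ is the smoothing parameter of the $j$-th node for $j\leq s$. The quotient by $\gamma$ identifies the completed local ring of $\overline{\mathrm{M}}_{0,g+2}$ with $W[[t_1^3,\ldots,t_s^3,t_{s+1},\ldots,t_{g-1}]]$. Each geometric fiber of $\mathcal{C}$ has the shape described in Lemma~\ref{lem:reduction}, with one tail for each $j\leq s$ such that $t_j=0$.

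Contract the attached lines in $\mathcal{C}/\gamma$ and choose a coordinate on the resulting $\mathbb{P}^1_\cR$. The branch points other than $\infty$ become elements $X_i\in\cR$, and they define $\Delta,\beta\in\cR$. The difference of the two $X_i$ belonging to the $j$-th tail is a unit times $t_j^3$, and all other differences are units. Thus
\begin{equation}\label{eq:Delta}
\Delta=\text{unit}\cdot(t_1\cdots t_s)^6.
\end{equation}

Let $\cA=\Pic^0(\mathcal{C}/\cR)$. The scheme $\cZ(m)$ of special homomorphisms $E\to\cA$ of norm $m$ is finite and unramified over $\Spec\cR$. Since $\cR$ is strictly henselian,
\[
\cZ(m)=\coprod_{\phi\in\Hom_\cO(\bar E,\bar A),\ h(\phi)=m}Z(\phi),
\]
where $Z(\phi)\subseteq\Spec\cR$ is the largest closed subscheme to which $\phi$ lifts. By Lemma~\ref{lem:principal}, the ideal of $Z(\phi)$ is principal.

\subsection{Homomorphisms of norm one}\label{sec:normone}

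\begin{proposition}\label{prop:one}
On $\Spec\cR$ we have $\sum_{h(\phi)=1}Z(\phi)=\Div(\Delta)$.
\end{proposition}

\begin{proof}
On a geometric fiber, a homomorphism of norm one makes $E$ a direct factor of the polarized Jacobian. The decomposition into indecomposable principally polarized factors is unique, so it is an isomorphism onto the Jacobian of a component of genus one. This component has signature $(1,0)$, so it is a tail. Each tail gives six such isomorphisms, which are defined over all of $V(t_j)$. Therefore $\cZ(1)$ has $6s$ components, and the six attached to the $j$-th tail have support $V(t_j)$. If $Z(\phi)$ is one of them, then its ideal is $(t_j^n)$ for some $n\geq1$, because it is principal. By \eqref{eq:Delta}, it remains to show that $n=1$.

Suppose that $n\geq2$. Let $C_\epsilon$ be the curve over $\Fp[\epsilon]/(\epsilon^2)$ obtained by sending $t_j$ to $\epsilon$ and the other variables to zero. Then $\phi$ lifts to a homomorphism $E\to\Pic^0(C_\epsilon)$. The corresponding line bundle on $C_\epsilon\times\bar E$ defines a morphism $\eta\colon C_\epsilon\to\Pic^0(\bar E)=\bar E$. On $\bar C$, it is an isomorphism on the $j$-th tail, and it maps all other components to one point. Let $z$ be a local parameter at that point, and let $q\in C_0$ be the $j$-th node.

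Along $C_0\setminus\{q\}$ the function $\eta^*z$ vanishes modulo $\epsilon$. So it equals $\epsilon\theta$, where $\theta$ is regular on $C_0\setminus\{q\}$. At $q$ the curve is formally given by $uu'=\epsilon$, with $u$ a parameter on the tail and $u'$ a parameter on $C_0$. There
\[
\eta^*z=uP_1(u)+\epsilon P_2(u,u'),\qquad P_1(0)\neq0.
\]
Inverting $u'$ gives $\theta=P_1(0)/u'+P_2(0,u')$. So $\theta$ is a rational function on $C_0$ with a single simple pole. This is impossible, because $C_0$ has positive genus.
\end{proof}

\subsection{Homomorphisms of norm two}\label{sec:normtwo}

In this subsection $g=3$. A smooth Picard curve is a plane quartic, so it is not hyperelliptic.

\begin{lemma}\label{lem:involutions}
Let $S$ be an Artinian local ring with algebraically closed residue field, and let $C$ be a smooth Picard curve \eqref{eq:curve} over $S$.
\begin{enumerate}
\item If $S$ is a field and $J(C)$ has a special homomorphism of norm two, then $\beta=0$.
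\item If $S$ is a $\Q$-algebra, then there is a natural six-to-one map from the special homomorphisms of norm two onto the partitions $\{i,j\},\{k,l\}$ of $\{1,2,3,4\}$ with $x_i+x_j=x_k+x_l$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(\phi)=2$ and put $\tau=\phi\phi^\dagger-1$. Then $\tau^\dagger=\tau$ and $\tau^2=1$. So $\tau$ is an involution of the polarized Jacobian. It commutes with $\gamma$, and the image of $1+\tau$ has dimension one.

(1) By the Torelli theorem, one of $\pm\tau$ is induced by an involution of $C$ commuting with $\gamma$. This descends to a nontrivial involution of $\mathbb{P}^1$, which preserves the branch points and their local monodromies. So it fixes $\infty$ and has the form $x\mapsto d-x$, also in characteristic two. It fixes at most one of the four $x_i$, hence none. Thus $x_i+x_j=d=x_k+x_l$ for some partition.

(2) Such a partition gives the involution $\kappa(x,y)=(d-x,y)$ over $S$. Conversely, as in (1), every involution over $S$ that commutes with $\gamma$ and is nontrivial on the closed fiber has this form. The quotient $C/\kappa$ is $y^3=(u-u_1)(u-u_2)$ with $u=(x-d/2)^2$, so it is $\cO$-linearly isomorphic to $E$ in six ways. Pullback of divisors then gives six special homomorphisms $\phi'$ of norm two, and they satisfy $\phi'\phi'^\dagger=1+\kappa_*$.

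We show that every $\phi$ is among them. On the closed fiber, $\pm\tau=\kappa_*$ by (1). The sign is positive, since the images of $1+\tau$ and $1+\kappa_*$ both have dimension one. For a nonhyperelliptic curve, the map from deformations of the curve to deformations of its polarized Jacobian is a closed immersion \cite{OS80}. As $\tau$ is defined over $S$, so is $\kappa$. Now $\phi'\phi'^\dagger=\phi\phi^\dagger$ gives $2\phi'=\phi\cdot\delta$ with $\delta=\phi^\dagger\phi'\in\End_\cO(E)=\cO$. Taking norms gives $\delta\bar\delta=4$. So $\delta$ is twice a unit, and $\phi$ is one of the six homomorphisms.
\end{proof}

\begin{proposition}\label{prop:two}
On $\Spec\cR$ we have $\sum_{h(\phi)=2}Z(\phi)=6\Div(\beta)$.
\end{proposition}

\begin{proof}
The ring $\cR$ is regular and all the ideals involved are principal. So it is enough to compare multiplicities at each prime $\fq$ of height one.

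If $\fq=(p)$, then the fiber is a smooth curve with generic branch points, so $\beta\notin\fq$. By Lemma~\ref{lem:involutions}(1), no $Z(\phi)$ contains this point. In particular, each $Z(\phi)$ is a divisor.

Suppose that $\fq=(t_j)$ with $j\leq s$, and number the roots so that $X_1\equiv X_2$. The cross-ratio of $X_1,X_3,X_4,\infty$ modulo $\fq$ is transcendental over $\Q$. So $\beta\equiv-(2X_1-X_3-X_4)(X_3-X_4)^2$ is not in $\fq$. The Jacobian of the fiber is $E\times J(C_0)$, where $C_0$ has genus two. Since $2$ is not a norm from $\cO$, a special homomorphism of norm two would have a nonzero component in $J(C_0)$. Then $J(C_0)$ would be isogenous to a product of elliptic curves with an action of $\cO$, and $C_0$ would be defined over $\overline{\Q}$. This contradicts the transcendence of the cross-ratio, so both multiplicities are zero.

At any other $\fq$ the fiber is smooth, and the residue field has characteristic zero. By Lemma~\ref{lem:involutions}(2), over the strict henselization of $\cR_\fq$ the scheme $\cZ(2)$ is the disjoint union of six copies of the zero scheme of each factor of $\beta$. Its length is $6\ord_\fq\beta$, as required.
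\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The stable model of $C$ is given by a homomorphism $\cR\to R$, and the images of the $X_i$ are the roots of a normalized equation. The image of an equation of $Z(\phi)$ has valuation $\ell(\phi)$. Now pull back Propositions~\ref{prop:one} and \ref{prop:two}.
\end{proof}

\section{Reduction of Jacobians with complex multiplication}\label{sec:cm}

We now evaluate the sums in Theorem~\ref{thm:local} for $C\in\CM(K)$, by describing $\Hom_\cO(\bar E,\bar A)$ as a Hermitian $\cO_K$-module.

\subsection{Background on CM types and Hermitian modules}

For a real embedding $\nu$ of $F$, let $\Phi_\nu$ be the CM type of $K$ whose member above $\nu$ sends $\omega$ to $\bar\omega$, and whose other members fix $\omega$. These are all the CM types of signature $(g-1,1)$. Let $\mathcal{X}_\nu$ be the set of isomorphism classes of principally polarized abelian varieties over $\overline{\Q}$ with an action of $\cO_K$ of type $\Phi_\nu$, on which the Rosati involution is conjugation.

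The abelian variety $E_K=\cO_K\otimes_\cO E$ has the CM type $\Phi_0$ formed by all embeddings that fix $\omega$. A special homomorphism $\phi\colon E\to A$ is the same as an $\cO_K$-linear homomorphism $\phi_K\colon E_K\to A$, which is an isogeny if $\phi\neq0$. Since $\Phi_0\neq\Phi_\nu$, no $A\in\mathcal{X}_\nu$ has a nonzero special homomorphism in characteristic zero. By Lemma~\ref{lem:involutions}(2), this shows that $\beta\neq0$ for the Picard curves in $\CM(K)$.

\begin{lemma}\label{lem:jacobians}
Taking Jacobians is a bijection from $\CM(K)$ onto $\coprod_\nu\mathcal{X}_\nu$.
\end{lemma}

\begin{proof}
Injectivity follows from the Torelli theorem. An indefinite unimodular Hermitian $\cO$-lattice is determined by its signature \cite{All00}. So the complex principally polarized abelian varieties with an action of $\cO$ of signature $(g-1,1)$ form one ball quotient, of dimension $g-1$. The curves \eqref{eq:curve} have $g-1$ moduli, so their Jacobians are Zariski dense in it. Thus any $A\in\mathcal{X}_\nu$ is a specialization of such a Jacobian. By Lemma~\ref{lem:reduction}, it is the Jacobian of a stable curve with $s$ tails. A tail would give a nonzero special homomorphism, so $s=0$.
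\end{proof}

For a fractional ideal $\fb$ of $F$, consider pairs $(\fa,\xi)$ formed by a fractional ideal $\fa$ of $K$ and an element $\xi\in F^\times$ with $\xi\fa\bar\fa=\fb\cO_K$. We identify $(\fa,\xi)$ with $(z\fa,\xi/z\bar z)$ for $z\in K^\times$. In other words, we take the modules $\fa$ with the Hermitian form $\langle z,z'\rangle=\xi z\bar z'$ up to isometry. Let $H^+(\fb)$ be the set of classes with $\xi$ totally positive, and $H^\nu(\fb)$ the set of classes with $\xi$ negative exactly at $\nu$. Under multiplication, $H^+(\cO_F)$ is a group. It acts simply transitively on each of these sets that is nonempty.

The extension $K/F$ is ramified exactly at those finite primes $\fq\mid3$ with $e_\fq$ odd, and the ramification is tame. It follows that $\fc\cO_K$ is the different of $K/\Q(\omega)$. A pair $(\fa,\xi)$ gives the torus $\mathbb{C}^g/\Phi_\nu(\fa)$ with the alternating form $\Tr_{K/\Q}(\xi z\bar z'/\sqrt{-3})$. The classification of polarized CM abelian varieties \cite[\S14]{Shi98} then says that
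\begin{equation}\label{eq:CMclass}
\mathcal{X}_\nu\cong H^\nu(\fc^{-1}).
\end{equation}
Here $(\fa,\xi)\in H^+(\cO_F)$ acts by sending $A$ to $\fa\otimes_{\cO_K}A$ and multiplying the polarization by $\xi$.

\subsection{The module of special homomorphisms}

Fix $\nu$, and let $\fp$ be the prime of $F$ defined by $v\circ\nu$. Choose $R$ in the completion of $(\overline{\Q},v)$ so large that it contains all conjugates of $\cO_K$, and that all the curves in $\CM(K)$ have normalized equations, stable models, and their CM structures over $R$.

For $A\in\mathcal{X}_\nu$ put $M(A)=\Hom_\cO(\bar E,\bar A)$. There is a unique $K$-valued Hermitian form on this $\cO_K$-module with $\phi'^\dagger\phi=\Tr_{K/\Q(\omega)}\langle\phi,\phi'\rangle$. It is totally positive definite, and $h(\phi)=\Tr_{F/\Q}\langle\phi,\phi\rangle$.

\begin{proposition}\label{prop:module}
If $\fp$ splits in $K$, then $M(A)=0$. If $\fp$ is inert in $K$, then $A\mapsto M(A)$ is a bijection from $\mathcal{X}_\nu$ onto $H^+(\fp\fc^{-1})$, and every nonzero $\phi\in M(A)$ satisfies
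\begin{equation}\label{eq:length}
\ell(\phi)=\frac{1+\ord_\fp(\langle\phi,\phi\rangle\fc)}{2e_\fp}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\fP\mid p$ be a prime of $K$. The group $\bar A[\fP^\infty]$ is isoclinic of height $[K_\fP:\Q_p]$, and its dimension is the number of embeddings in $\Phi_\nu$ that induce $\fP$. The same holds for $E_K$ and $\Phi_0$. The two types differ by conjugating the embedding above $\nu$. If $\fp$ splits, then the dimensions differ for $\fP\mid\fp$. So there is no $\cO_K$-linear isogeny $\bar E_K\to\bar A$, and $M(A)=0$.

Suppose that $\fp$ is inert. Then $p$ is inert in $\Q(\omega)$, so $\bar E$ is supersingular. The dimensions now agree for every $\fP$, so $\bar A$ is supersingular too. Hence for every prime $l$, including $l=p$,
\begin{equation}\label{eq:tate}
M(A)\otimes\Z_l=\Hom_{\cO_K}(\bar E_K[l^\infty],\bar A[l^\infty]).
\end{equation}
In particular, $M(A)$ is projective of rank one over $\cO_K$.

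Let $\phi\neq0$ and $\alpha=\langle\phi,\phi\rangle$. The trace form identifies the dual of $\bar E_K$ with $\fc^{-1}\cO_K\otimes_\cO\bar E$, and the pullback of the polarization by $\phi_K$ with multiplication by $\alpha$. The Rosati involution fixes $\cO_F$. Comparing degrees at each prime $\fq$ of $F$, we find that
\begin{equation}\label{eq:degree}
\text{the $\fq$-primary part of $\ker\phi_K$ has order }\Nm\fq^{\,\ord_\fq(\alpha\fc)}.
\end{equation}
If $\fq\neq\fp$ and $\phi$ generates $M(A)$ locally at $\fq$, then this part is trivial. For $\fq\nmid p$ this follows from \eqref{eq:tate}, and for $\fq\mid p$ from \eqref{eq:tate} and Lemma~\ref{lem:lifting}(1). At $\fp$, write $\phi=\pi^n\phi_0$ with $\pi$ a uniformizer and $\phi_0$ a local generator. Then \eqref{eq:degree} and Lemma~\ref{lem:lifting}(2) give $\ord_\fp(\alpha\fc)=2n+1$. This proves that $M(A)\in H^+(\fp\fc^{-1})$.

By the Serre--Tate theorem, $\phi$ lifts to $R/\varpi^k$ if and only if the maps $\bar E_K[\fP^\infty]\to\bar A[\fP^\infty]$ lift for all $\fP\mid p$. By Lemma~\ref{lem:lifting}, only the prime above $\fp$ imposes a condition, namely $v(\varpi^k)\leq(n+1)/e_\fp$. This is \eqref{eq:length}.

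The map $A\mapsto M(A)$ commutes with the action of $H^+(\cO_F)$, because $M(\fa\otimes A)=\fa\otimes M(A)$. So it is bijective if $\mathcal{X}_\nu$ is nonempty. Finally, suppose that $(\fa,\xi)\in H^+(\fp\fc^{-1})$. By class field theory there is $t\in F^\times$ that fails to be a local norm from $K$ exactly at $\nu$ and $\fp$. The ideal $t\fp$ has even order at every inert prime, so $t\fp\cO_K=\fa'\bar\fa'$ for some $\fa'$. Then $(\fa\fa'^{-1},t\xi)\in H^\nu(\fc^{-1})$, and $\mathcal{X}_\nu$ is nonempty by \eqref{eq:CMclass}.
\end{proof}

Combining Theorem~\ref{thm:local}, Lemma~\ref{lem:jacobians}, and Proposition~\ref{prop:module} gives the valuations of the individual curves.

\begin{theorem}\label{thm:individual}
Let $\nu$ and $\fp$ be as above, and consider the curves $C\in\CM(K)$ of type $\Phi_\nu$. If $\fp$ splits in $K$, then $v(\Delta(C))=0$, and for $g=3$ also $v(\beta(C))=0$. If $\fp$ is inert, then there is a bijection $C\mapsto(\fa,\xi)$ from these curves onto $H^+(\fp\fc^{-1})$ such that
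\[
v(\Delta(C))=\sum_{\substack{z\in\fa\\ \Tr_{F/\Q}(\xi z\bar z)=1}}\frac{1+\ord_\fp(\xi z\bar z\,\fc)}{2e_\fp}.
\]
For $g=3$, the same sum taken over $\Tr_{F/\Q}(\xi z\bar z)=2$ equals $6\,v(\beta(C))$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix an inert prime $\fp\mid p$ and a totally positive $\alpha\in F$. Consider pairs formed by a module in $H^+(\fp\fc^{-1})$ and a vector $z$ in it with $\langle z,z\rangle=\alpha$. Each pair is isomorphic to a unique one with $z=1$ and $\xi=\alpha$. Such a pair is given by a fractional ideal $\fa\ni1$ with $\alpha\fa\bar\fa=\fp\fc^{-1}\cO_K$, that is, by an integral ideal $\fa^{-1}$ of relative norm $\alpha\fc\fp^{-1}$. The isometry group of each module is the group of roots of unity in $K$, and it acts freely on nonzero vectors. Therefore
\[
\sum_{(\fa,\xi)\in H^+(\fp\fc^{-1})}\#\{z\in\fa:\xi z\bar z=\alpha\}=w\,\rho(\alpha\fc\fp^{-1}).
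\]
Exactly $e_\fp f_\fp$ embeddings $\nu$ give the prime $\fp$. Summing the formulas of Theorem~\ref{thm:individual} over all $C$ and $\nu$ gives $wI_1(p)$ for $v(\Delta)$ and $wI_2(p)$ for $6\,v(\beta)$.\qed

\section{Class polynomials of Picard curves}

\begin{proof}[Proof of Corollary~\ref{cor:denominators}]
The curves underlying $\CM(K)$, counted with multiplicity, are permuted by $\mathrm{Gal}(\overline{\Q}/\Q)$. If an automorphism moves $\omega$, one composes $\iota$ with conjugation on $K$ to see this. So all the products have rational coefficients.

Let $p\geq5$. A normalized equation stays normalized after the translation that removes the cubic term. Then $a,b,c$ are $v$-integral, and one of them is a unit because the roots are not all congruent. So the form $a^6T_1+b^4T_2+c^3T_3$ is primitive. By Gauss's lemma, the least valuation of a coefficient is $-\sum v(\Delta(C))$ for $H_\Delta$, and $-4\sum v(\beta(C))$ for $H_b$. Likewise, $\prod(b^nT-P)$ has $v$-integral coefficients. All the claims now follow from Theorem~\ref{thm:main}.
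\end{proof}

\begin{example}
Let $F$ be the cyclic cubic field of conductor $7$, $9$, or $13$. Then $\CM(K)$ has three elements, all with the same underlying curve. The equations given in \cite{KW05}, and their discriminants, are respectively
\begin{align*}
y^3&=x^4-2\cdot7^2x^2+2^3\cdot7^2x-7^3,&\Delta&=2^{12}\cdot7^8,\\
y^3&=x^4-x,&\Delta&=-3^3,\\
y^3&=x^4-2\cdot7^2\cdot13x^2+2^3\cdot5\cdot13\cdot47x-5^2\cdot13^2\cdot31,&\Delta&=2^{12}\cdot5^6\cdot13^4.
\end{align*}
The first and third equations are normalized at $2$ by the substitution $x\mapsto2x+1$. They are normalized at $7$ and at $13$ by scaling $x$ by $7^{2/3}$ and $13^{1/3}$. Table~\ref{tab:examples} shows the resulting values of $\Delta$ and $\beta$ away from $3$, and the ideals that enter \eqref{eq:Im}.

\begin{table}[ht]
\centering
\caption{Normalized invariants, and norms of the ideals $\alpha\fc$ for totally positive $\alpha\in\fc^{-1}$. Subscripts count the elements $\alpha$.}
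\label{tab:examples}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Conductor & $w$ & $\Delta$ & $\beta$ & $\Tr\alpha=1$ & $\Tr\alpha=2$\\
\hline
$7$ & $6$ & $1$ & $2^3$ & $1_3$ & $1_6,\ 7_3,\ 8_3,\ 13_3$\\
\hline
$9$ & $18$ & $1$ & $2^3$ & $1_1$ & $1_3,\ 3_3,\ 8_1$\\
\hline
$13$ & $6$ & $5^6$ & $2^3\cdot5\cdot47$ & $1_3,\ 5_3$ & $1_3,\ 5_3,\ 8_3,\ 13_3,\ 25_6,\ 31_3,\ 40_3,\ 47_3$\\
\hline
\end{tabular}
\end{table}

An ideal contributes only if exactly one inert prime divides it to an odd power. Here these are the primes of norm $5$, $8$, and $47$. In each row, Theorem~\ref{thm:main} gives the cubes of the listed values of $\Delta$ and $\beta$, as it should. For conductor $13$, the primes $5$ and $47$ are the largest ones below the bounds $d_F/27$ and $8d_F/27$.
\end{example}

\section{Lifting criteria}\label{sec:lifting}

This section contains the two facts about lifting homomorphisms that were used above. The argument for the first is that of Kudla and Rapoport \cite[\S3]{KR11}.

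\begin{lemma}\label{lem:principal}
Let $(\cR,\fm)$ be a complete Noetherian local $W$-algebra with residue field $\Fp$, where $p\neq3$. Let $\cA$ be an abelian scheme over $\cR$ with an action of $\cO$ of signature $(g-1,1)$. For $\phi\in\Hom_\cO(\bar E,\bar\cA)$, the ideal $I$ of the locus where $\phi$ lifts is principal.
\end{lemma}

\begin{proof}
By the Artin--Rees lemma, we can choose $n$ with $I\cap\fm^n\subseteq\fm I$. Put $S=\cR/(\fm I+\fm^n)$. Then $IS\cong I/\fm I$ has square zero. By Grothendieck--Messing theory \cite{Mes72}, the lift of $\phi$ to $S/IS$ induces an $\cO$-linear map $H_1^{\mathrm{dR}}(E/S)\to H_1^{\mathrm{dR}}(\cA/S)$. For an ideal $J\subseteq IS$, the homomorphism lifts to $S/J$ if and only if the induced map from the Hodge line of $E$ to $\Lie\cA_S$ vanishes modulo $J$. The element $\omega$ acts on this line by $\bar\omega$, and the $\bar\omega$-eigenspace of $\Lie\cA_S$ has rank one. So $I/\fm I$ is generated by one element, and Nakayama's lemma applies.
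\end{proof}

Let $R$ and $\varpi$ be as in \S\ref{sec:special}, and let $P\in W[u]$ be the minimal polynomial of $\varpi$. Give $\fS=W[[u]]$ the Frobenius lift $\sigma$ with $\sigma(u)=u^p$. For $1\leq k\leq\infty$ put $\fS_k=\fS/u^k$, where $u^\infty=0$, so that $\fS_k/P=R/\varpi^k$. A \emph{Breuil window} over $\fS_k$ is a finite free module $Q$ with a linear map $\psi\colon Q\to\sigma^*Q$ whose cokernel is a free $R/\varpi^k$-module.

\begin{theorem}[{\cite[\S6]{Lau14}}]\label{thm:windows}
For every $p$ and $k$, the category of $p$-divisible groups over $R/\varpi^k$ is equivalent to the category of Breuil windows over $\fS_k$, compatibly with lowering $k$. The height of a group is the rank of $Q$, and its Lie algebra is the cokernel of $\psi$.
\end{theorem}

For $k=1$ this is covariant Dieudonn\'e theory. In particular, an isogeny over $\Fp$ has degree $p^d$, where $d$ is the length of the cokernel of the map of windows. The next lemma is a variant of the results of Gross \cite{Gro86} and Howard \cite[\S2]{How12}, with no hypothesis on $p$ or on ramification over $\Q_p$.

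\begin{lemma}\label{lem:lifting}
Let $\cK/\Q_p$ be a finite extension with uniformizer $\pi$ and ramification index $e$, all of whose conjugates lie in $R[1/p]$. Let $G,G'$ be $p$-divisible groups over $R$ of height $[\cK:\Q_p]$ with actions of $\cO_\cK$. Let $\Psi,\Psi'$ be the sets of embeddings of $\cK$ that occur in their Lie algebras, and put $N=\Hom_{\cO_\cK}(\bar G,\bar G')$.
\begin{enumerate}
\item If $\Psi=\Psi'$, then $N$ is generated by an isomorphism, and all its elements lift to $R$.
\item Suppose that $\cK$ is an unramified quadratic extension of a field of residue degree $f$, and that $\Psi'$ is obtained from $\Psi$ by replacing one embedding $\tau$ by its conjugate $\bar\tau\notin\Psi$. Then $N$ is free of rank one. If $\phi$ is $\pi^n$ times a generator, then it has degree $p^{f(2n+1)}$, and it lifts to $R/\varpi^k$ if and only if $v(\varpi^k)\leq(n+1)/e$.
\end{enumerate}
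\end{lemma}

\begin{proof}
\textbf{Step 1.} We describe the windows. Let $d$ be the residue degree of $\cK$. Then
\[
\fS\otimes_{\Z_p}\cO_\cK=\prod_{i\in\Z/d}\fO_i[[u]],
\]
where each $\fO_i$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $\Fp$. We write $\ord$ for its valuation, and number the factors so that $\sigma$ maps factor $i-1$ to factor $i$. An embedding $\chi$ of $\cK$ extends $W$-linearly to exactly one $\fO_i$. Let $P_\chi\in\fO_i[u]$ be the minimal polynomial of $\varpi$ with respect to this extension. It is Eisenstein of degree $r$, where $v(\varpi^r)=1/e$, and $P$ is the product of the $P_\chi$ belonging to $i$.

Let $Q$ be the window of $G$. Each of its components is free over $\fS$, hence maximal Cohen--Macaulay and so free over the regular local ring $\fO_i[[u]]$. The components have equal rank because $\psi$ is injective, and this rank is one. In a basis, $\psi$ is multiplication by some $c=(c_i)$. Its cokernel is $\Lie G$, so $c_i$ is a unit times the product of the $P_\chi$ with $\chi\in\Psi$ belonging to $i$. Define $c'$ from $G'$ in the same way, and put $\lambda_i=c_i/c_i'\in\fO_i[1/p][[u]]^\times$.

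By Theorem~\ref{thm:windows}, an $\cO_\cK$-linear homomorphism over $R/\varpi^k$ is a collection of elements $z_i\in\fO_i[[u]]/u^k$ satisfying
\begin{equation}\label{eq:frobenius}
z_i=\lambda_i\,\sigma(z_{i-1}).
\end{equation}
In both cases $\sum_i\ord\lambda_i(0)=0$. So for $k=1$, the solutions in $\prod\fO_i[1/p]$ form a line over $\cK$, by the Dieudonn\'e--Manin classification. Each of them extends to a solution with coefficients in $\fO_i[1/p]$, uniquely modulo every power of $u$, namely
\begin{equation}\label{eq:product}
z_i=z_i(0)\prod_{j\geq0}\sigma^j\left(\frac{\lambda_{i-j}}{\lambda_{i-j}(0)}\right).
\end{equation}
Thus an element of $N$ lifts to $R/\varpi^k$ exactly when all the series \eqref{eq:product} are integral modulo $u^k$. In case (1) every $\lambda_i$ is a unit of $\fO_i[[u]]$, and the claim follows.

\textbf{Step 2.} In case (2) we have $d=2f$. We may assume that $\tau$ belongs to $i=0$, so that $\bar\tau$ belongs to $i=f$. Up to units of $\fO_i[[u]]$, we then have $\lambda_0=P_\tau$, $\lambda_f=P_{\bar\tau}^{-1}$, and $\lambda_i=1$ otherwise. By \eqref{eq:frobenius}, a nonzero solution satisfies, for some integer $n$,
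\[
\ord z_i(0)=n+1\quad(0\leq i<f),\qquad\ord z_i(0)=n\quad(f\leq i<2f).
\]
It lies in $N$ exactly when $n\geq0$. It is then $\pi^n$ times a generator, and its degree is $p^{f(2n+1)}$.

Let $\mathcal{B}_i$ be the ring of series $\sum b_mu^m$ over $\fO_i[1/p]$ with $\ord b_m\geq-m/r$ for all $m$. The series for which all these inequalities are strict form an ideal, and the quotient is $\Fp[[T]]$, where $T$ is the class of $u^r/\pi$. An integral series with constant term $1$ has class $1$. If $P'$ is Eisenstein of degree $r$, then $P'/P'(0)$ is a unit of $\mathcal{B}_i$ with class $1+\varepsilon T$, where $\varepsilon\neq0$. For $j\geq1$, the class of $\sigma^j(P'/P'(0))$ is $1$. Therefore \eqref{eq:product} shows that $z_i/z_i(0)\in\mathcal{B}_i$ for every $i$, and that $z_f/z_f(0)$ has class $(1+\varepsilon T)^{-1}$.

It follows that the coefficient of $u^m$ in each $z_i$ has order at least $n-m/r$. So it is integral for $m<r(n+1)$. On the other hand, the coefficient of $u^{r(n+1)}$ in $z_f$ has order exactly $-1$. Hence $\phi$ lifts to $R/\varpi^k$ if and only if $k\leq r(n+1)$, which is the stated condition.
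\end{proof}

\end{document}
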